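\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cR}{\mathcal R}

\title{Selling Two Goods Optimally: A Pointwise Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Giannakopoulos and Koutsoupias that describes in closed form the optimal mechanism for selling two independent goods to an additive buyer. The original proof combines a duality framework, a geometric deficiency lemma and a max-flow min-cut argument on a fine grid. Ours consists of integration by parts and one pointwise inequality. It also needs less: the standard regularity condition of multidimensional screening suffices, in place of the stronger condition of the original theorem. As an application, the closed form holds for any two exponential distributions on $[0,1]$ with rates at most $3/2$.
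\end{abstract}

\section{Introduction}

A seller offers two goods to one buyer and knows only the distributions of her values for them. The values are independent, and the value of the bundle is their sum. Which mechanism maximizes the expected revenue? For one good the answer is a posted price~\citep{Myerson}. For two, an optimal menu may need a continuum of lotteries~\citep{DDT13}, and exact solutions are known only under assumptions on the distributions.

\citet{GK} obtained one of the most explicit results of this kind. From the two densities they compute two curves and a bundle price, and they show that if the curves are concave, decreasing and not too steep, then the resulting mechanism is optimal. The hard part of their proof concerns the types who buy the bundle. They show that no subset of this region has positive ``deficiency'', discretize the region, and use the max-flow min-cut theorem to produce dual solutions that are $\varepsilon$-complementary in the sense of~\citep{GK14}.

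The other general route is optimal transport. \citet[Theorem~7]{DDT17} prove that a two-good mechanism is optimal whenever it induces a ``well-formed'' partition of the types, and \citet{KM} give a short proof of the underlying duality. However, well-formedness includes a stochastic dominance condition on the bundle region. This is the counterpart of the deficiency lemma, and it is left to be verified. Primal arguments have given structural results~\citep{Pavlov,WT}, conditions for pure bundling~\citep{MHJ} and characterizations for symmetric densities~\citep{CG}. We know of no earlier proof of the full theorem of~\citep{GK} that avoids a deficiency or dominance analysis of the bundle region.

\paragraph{Our contribution}
We prove the main theorem of~\citep{GK} from scratch (Theorem~\ref{th:main}). The only tools are integration by parts, Fubini's theorem and the intermediate value theorem. There is no dual program, no flow or transport theorem, no discretization, and no family of subsets to check.

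The proof also removes a hypothesis. The original theorem strengthens the usual regularity condition for the sake of the deficiency lemma, and its authors suggest that ironing might lift such restrictions. We show that the usual condition (Assumption~\ref{as:reg}) is enough as it stands. This brings further distributions into the scope of the theorem (Sect.~\ref{sec:expo}). The upper bound of~\citep{GK} for non-concave curves follows from the same argument (Sect.~\ref{sec:approx}).

\paragraph{Techniques}
Integration by parts writes the revenue as a gain from the buyer's utility on the right and top edges of the square of types, minus a loss from her utility in the interior. The two curves are defined so that each edge is balanced exactly by the region between it and its curve. These two regions overlap, which is why the original proof has to find another way of dividing the interior between the edges.

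We let them overlap. Then one region $K$ is counted twice, one region $T$ of bundle buyers is not counted at all, and the equation for the bundle price says precisely that $K$ and $T$ have the same weight. It remains to observe that a competing mechanism gains no more at \emph{any} point of $K$ than it loses at \emph{any} point of $T$ (Lemma~\ref{lem:point}). Since all pairs of points can be compared, no matching has to be found.

The double counting and this comparison are the new steps. The integration by parts is standard (see e.g.~\citep{MV,WT,DDT17}). The balance identity~\eqref{eq:slice} and the use of continuity to find the price are from~\citep{GK}. Ignoring the convexity constraint is an idea of~\citep{DDT13,GK14}, and the monotonicity facts (a) and (b) in the proof of Lemma~\ref{lem:point} are the ones behind the dominance conditions of~\citep{DDT13,DDT17}. We prove all of these ingredients below.

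\subsection{Model and Notation}
Let $I=[0,1]$. The buyer's type is $\vx=(x_1,x_2)\in I^2$, where $x_1,x_2$ are independent and $x_j$ has cdf $F_j$ and density $f_j$. The densities are absolutely continuous on $I$ and positive on $(0,1]$. We write $-j$ for the item other than $j$, $\ind_S$ for the indicator of a set $S$, and $\vx\leq\vy$ for the coordinatewise order.

A mechanism assigns to each reported type a probability of receiving each item and a payment. It must be incentive compatible and individually rational. As in~\citep{GK}, we describe it by the buyer's utility function. Call $u:I^2\to\R$ \emph{admissible} if $u\geq 0$ and
\begin{equation}
\label{eq:adm}
0\leq u(\vy)-u(\vx)\leq (y_1-x_1)+(y_2-x_2)\qquad\text{whenever }\vx\leq\vy.
\end{equation}
Admissible functions are Lipschitz. By the standard characterization of \citet{Rochet}, the utility functions of mechanisms are exactly the convex admissible functions, and the allocation is $\nabla u$ almost everywhere (a.e.). So the seller's problem is to maximize the expected payment
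\[
\cR(u)=\int_{I^2}\left(x_1\frac{\partial u(\vx)}{\partial x_1}+x_2\frac{\partial u(\vx)}{\partial x_2}-u(\vx)\right)f_1(x_1)f_2(x_2)\,d\vx
\]
over convex admissible $u$. The same formula defines $\cR$ as a linear functional on all Lipschitz functions.

\begin{assumption}
\label{as:reg}
The (integrable) function
\[
h(\vx)=3f_1(x_1)f_2(x_2)+x_1f_1'(x_1)f_2(x_2)+x_2f_1(x_1)f_2'(x_2)
\]
is nonnegative a.e.\ in $I^2$.
\end{assumption}

This is the usual regularity condition~\citep{MM,MV,Pavlov}. It is implied by Assumption~1 of~\citep{GK}, which asks that
\begin{equation}
\label{eq:strong}
h(\vx)\geq\max\{f_2(1)f_1(x_1),\,f_1(1)f_2(x_2)\}
\end{equation}
and that $h$ be absolutely continuous in each coordinate.

\section{Sufficient Conditions for Optimality}
\label{sec:main}
The following is Theorem~1 of~\citep{GK}, under the weaker Assumption~\ref{as:reg}. We say that a function $s$ has \emph{slopes in $[-1,0]$} if $s(t)$ is nonincreasing and $t+s(t)$ is nondecreasing. This covers the decreasing functions with $s'>-1$ of the original statement.

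\begin{theorem}
\label{th:main}
Let Assumption~\ref{as:reg} hold, and let $s_1,s_2:I\to I$ be concave functions with slopes in $[-1,0]$ such that
\begin{equation}
\label{eq:curves}
\frac{s_j(t)f_j(s_j(t))}{1-F_j(s_j(t))}=2+\frac{tf_{-j}'(t)}{f_{-j}(t)}\qquad\text{for $j=1,2$ and a.e.\ }t\in I.
\end{equation}
Then there is a price $p\in[0,2]$ for which the region
\[
D=\{\vx\in I^2 \mid x_1\geq s_1(x_2)\ \text{ or }\ x_2\geq s_2(x_1)\ \text{ or }\ x_1+x_2\geq p\}
\]
satisfies
\begin{equation}
\label{eq:price}
\int_D h(\vx)\,d\vx=f_1(1)+f_2(1).
\end{equation}
For every such $p$, the utility function
\begin{equation}
\label{eq:u}
u(\vx)=\max\{0,\ x_1-s_1(x_2),\ x_2-s_2(x_1),\ x_1+x_2-p\}
\end{equation}
defines an optimal mechanism. If $p\leq\min\{s_1(0),s_2(0)\}$, this mechanism offers only the full bundle, at price $p$.
\end{theorem}

We first put~\eqref{eq:curves} in integral form. Since $h=(x_1f_1)'f_2+(2f_2+x_2f_2')f_1$, for a.e.\ $x_2$ and all $s\in I$ we have
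\[
\int_s^1h(\vx)\,dx_1=\bigl(f_1(1)-sf_1(s)\bigr)f_2(x_2)+\bigl(2f_2(x_2)+x_2f_2'(x_2)\bigr)\bigl(1-F_1(s)\bigr).
\]
At $s=s_1(x_2)$, condition~\eqref{eq:curves} cancels everything except $f_1(1)f_2(x_2)$. With the symmetric computation this gives, for a.e.\ $x_2$ and a.e.\ $x_1$ respectively,
\begin{equation}
\label{eq:slice}
\int_{s_1(x_2)}^1h(\vx)\,dx_1=f_1(1)f_2(x_2)
\qquad\text{and}\qquad
\int_{s_2(x_1)}^1h(\vx)\,dx_2=f_2(1)f_1(x_1).
\end{equation}

\subsection{Covering of the Valuation Space}
Consider the regions beyond the two curves,
\[
A_1=\{\vx\in I^2\mid x_1\geq s_1(x_2)\},\qquad A_2=\{\vx\in I^2\mid x_2\geq s_2(x_1)\}.
\]
Both contain $(1,1)$, and both are upwards closed because $s_1,s_2$ are nonincreasing. Let
\[
K=A_1\cap A_2\qquad\text{and}\qquad T=D\setminus(A_1\cup A_2)
\]
be the parts of $D$ that they cover twice and not at all (Fig.~\ref{fig:cover}). Integrating~\eqref{eq:slice} gives
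\begin{equation}
\label{eq:mass}
\int_{A_j}h(\vx)\,d\vx=f_j(1),\qquad j=1,2.
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=6]
\fill[black,opacity=0.13] (1,0) -- plot[domain=0:1] ({0.68-0.1*\x-0.12*\x*\x},\x) -- (1,1) -- cycle;
\fill[black,opacity=0.13] (0,1) -- plot[domain=0:1] (\x,{0.68-0.1*\x-0.12*\x*\x}) -- (1,1) -- cycle;
\draw (0,0) rectangle (1,1);
\draw[thick] plot[domain=0:1] ({0.68-0.1*\x-0.12*\x*\x},\x);
\draw[thick] plot[domain=0:1] (\x,{0.68-0.1*\x-0.12*\x*\x});
\draw[thick,dashed] (0.194,0.656) -- (0.656,0.194);
\node at (0.25,0.25) {$I^2\setminus D$};
\node at (0.49,0.49) {$T$};
\node at (0.78,0.78) {$K$};
\node at (0.83,0.25) {$A_1\setminus A_2$};
\node at (0.25,0.83) {$A_2\setminus A_1$};
\node[below] at (0.68,0) {\footnotesize $x_1=s_1(x_2)$};
\node[left] at (0,0.68) {\footnotesize $x_2=s_2(x_1)$};
\end{tikzpicture}
\caption{\footnotesize A sketch of the overlapping regions $A_1$ and $A_2$. The dashed line is $x_1+x_2=p$. By~\eqref{eq:mass}, the price equation~\eqref{eq:price} says that $\int_T h=\int_K h$. For two uniform items, $h=3$ and $s_1=s_2=2/3$, so it reads $\frac12(\frac43-p)^2=\frac19$ and gives the familiar price $p=(4-\sqrt2)/3$. The proof does not depend on how the line meets the curves.}
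\label{fig:cover}
\end{figure}

\begin{lemma}
\label{lem:rev}
For every Lipschitz $v:I^2\to\R$ we have $\cR(v)=\int_{I^2}\Phi_v(\vx)h(\vx)\,d\vx$, where
\[
\Phi_v(\vx)=\ind_{A_1}(\vx)\,v(1,x_2)+\ind_{A_2}(\vx)\,v(x_1,1)-v(\vx).
\]
\end{lemma}
\begin{proof}
On each horizontal line, integration by parts gives
\[
\int_0^1x_1f_1(x_1)\frac{\partial v(\vx)}{\partial x_1}\,dx_1=f_1(1)v(1,x_2)-\int_0^1\bigl(f_1(x_1)+x_1f_1'(x_1)\bigr)v(\vx)\,dx_1,
\]
and similarly on each vertical line. Hence
\[
\cR(v)=\int_0^1v(1,x_2)f_1(1)f_2(x_2)\,dx_2+\int_0^1v(x_1,1)f_2(1)f_1(x_1)\,dx_1-\int_{I^2}v(\vx)h(\vx)\,d\vx.
\]
Now substitute~\eqref{eq:slice} for $f_1(1)f_2(x_2)$ and $f_2(1)f_1(x_1)$.
\end{proof}

\subsection{A Pointwise Inequality}
The next lemma is the core of the proof. The distributions play no role in it.

\begin{lemma}
\label{lem:point}
Let $u$ be given by~\eqref{eq:u}, let $\tilde u$ be admissible, and put $v=\tilde u-u$. Then there is a constant $c\in\R$ such that, everywhere in $I^2$,
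\begin{equation}
\label{eq:point}
\Phi_v\leq c\,(\ind_{A_1}+\ind_{A_2}-\ind_D).
\end{equation}
\end{lemma}
\begin{proof}
Write~\eqref{eq:u} as $u=\max\{0,u_1,u_2,u_{12}\}$, with the terms in the same order. We use two facts.
\begin{itemize}
\item[(a)] If $u_1$ or $u_{12}$ attains the maximum at $\vx$, then $v(1,x_2)\leq v(\vx)$. If $u_2$ or $u_{12}$ does, then $v(x_1,1)\leq v(\vx)$.
\item[(b)] If $u_{12}$ attains the maximum at $\vx$, then $v(\vy)\leq v(\vx)$ for all $\vy\geq\vx$.
\end{itemize}
Indeed, in each case the maximal term has slope $1$ in every coordinate that is raised. So $u$ grows by at least the total increase of the coordinates, while by~\eqref{eq:adm} $\tilde u$ grows by at most that much.

Take $c=\sup_K\Phi_v$, which is finite because $K$ is nonempty and $v$ is bounded. The right side of~\eqref{eq:point} equals $c$ on $K$, $-c$ on $T$, and $0$ elsewhere. On $K$ the inequality holds by the choice of $c$. Outside $D$ we have $u=0$, so $\Phi_v=-\tilde u\leq0$. On $A_1\setminus A_2$ we have $u_1\geq0>u_2$, so $\Phi_v(\vx)=v(1,x_2)-v(\vx)\leq 0$ by~(a). The region $A_2\setminus A_1$ is symmetric.

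Finally let $\vx\in T$. Here $\Phi_v(\vx)=-v(\vx)$, so we must show that $\Phi_v(\vy)\leq v(\vx)$ for every $\vy\in K$. Since $K$ is upwards closed and $\vx\notin K$, some coordinate of $\vy$ exceeds that of $\vx$. By symmetry, say $y_2>x_2$. At $\vx$ we have $u_{12}\geq0>\max\{u_1,u_2\}$, so~(b) gives
\[
v(1,y_2)\leq v(\vx).
\]
Moreover, as $t+s_1(t)$ is nondecreasing and $\vx\in T$,
\[
y_2+s_1(y_2)\geq x_2+s_1(x_2)>x_2+x_1\geq p.
\]
Thus $u_{12}(\vy)>u_1(\vy)\geq0$. The maximum at $\vy$ is therefore attained by $u_2$ or $u_{12}$, and~(a) gives
\[
v(y_1,1)\leq v(\vy).
\]
Together, $\Phi_v(\vy)=v(1,y_2)+v(y_1,1)-v(\vy)\leq v(\vx)$.
\end{proof}

\subsection{Bundle Price and Optimality}
\begin{proof}[Proof of Theorem~\ref{th:main}]
The integral $\int_Dh$ is continuous in $p$, since $h$ is integrable and lines have measure zero. For $p=2$ we have $D=A_1\cup A_2$, so $\int_Dh\leq f_1(1)+f_2(1)$ by~\eqref{eq:mass} and $h\geq0$. For $p=0$ we have $D=I^2$, and Lemma~\ref{lem:rev} with $v\equiv1$ gives $-1=f_1(1)+f_2(1)-\int_Dh$, so $\int_Dh>f_1(1)+f_2(1)$. Hence some $p\in[0,2]$ satisfies~\eqref{eq:price}. Fix any such $p$.

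Each of the four terms in~\eqref{eq:u} satisfies~\eqref{eq:adm}, because the $s_j$ have slopes in $[-1,0]$. So their maximum $u\geq0$ is admissible. It is convex because the $s_j$ are concave, and thus it defines a mechanism.\footnote{Its payments are nonnegative: $u(0,0)=0$, so type $(0,0)$ would profit from any report with a negative payment.} For every admissible $\tilde u$, Lemmas~\ref{lem:rev} and~\ref{lem:point} and $h\geq0$ give
\[
\cR(\tilde u)-\cR(u)=\int_{I^2}\Phi_{\tilde u-u}\,h\leq c\left(\int_{A_1}h+\int_{A_2}h-\int_Dh\right)=0,
\]
where the last step is~\eqref{eq:mass} and~\eqref{eq:price}. So $u$ is optimal.

If $p\leq\min\{s_1(0),s_2(0)\}$, then $t+s_j(t)\geq s_j(0)\geq p$ for all $t$ and both $j$. Hence $x_j-s_j(x_{-j})\leq x_1+x_2-p$, and $u(\vx)=\max\{0,x_1+x_2-p\}$, which is full bundling at price $p$.
\end{proof}

\section{The Case of Exponential Items}
\label{sec:expo}
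Identical exponential distributions on $I$ with rate at most $1$ are solved in~\citep[Corollary~2]{GK}, and larger rates are listed there among the cases not covered. Indeed, for rates $\lambda_1,\lambda_2$ condition~\eqref{eq:strong} fails near $(1,1)$ as soon as $\lambda_1+\lambda_2>2$. Theorem~\ref{th:main} shows that the same closed form remains valid further.

\begin{corollary}[Exponential Distributions]
Let $f_j(t)=\lambda_je^{-\lambda_jt}/(1-e^{-\lambda_j})$ with $0<\lambda_1,\lambda_2\leq 3/2$. Then~\eqref{eq:price} and~\eqref{eq:u} give an optimal mechanism, with
\[
s_j(t)=G_j^{-1}(2-\lambda_{-j}t),\qquad\text{where}\quad G_j(t)=\frac{\lambda_jt}{1-e^{-\lambda_j(1-t)}}.
\]
\end{corollary}
\begin{proof}
Assumption~\ref{as:reg} holds because $h=(3-\lambda_1x_1-\lambda_2x_2)f_1f_2$. The hazard rate
\[
r_j(t)=\frac{f_j(t)}{1-F_j(t)}=\frac{\lambda_j}{1-e^{-\lambda_j(1-t)}}=\lambda_j\sum_{k\geq0}e^{-k\lambda_j(1-t)}
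\]
is positive, increasing and convex, so $G_j(t)=tr_j(t)$ is an increasing convex bijection from $[0,1)$ to $[0,\infty)$. Hence $s_j:I\to I$ is well defined, decreasing and concave, and it satisfies~\eqref{eq:curves}. From $1-e^{-z}\leq z$ we get $(1-t)r_j(t)\geq1$, so $G_j'\geq r_j\geq1+G_j$. Therefore
\[
-s_j'(t)=\frac{\lambda_{-j}}{G_j'(s_j(t))}\leq\frac{\lambda_{-j}}{3-\lambda_{-j}t}\leq1,
\]
and Theorem~\ref{th:main} applies.
\end{proof}

\section{Approximate Solutions}
\label{sec:approx}
When the curves are not concave, \eqref{eq:u} need not define a mechanism. It still bounds the optimal revenue, and \citet[Theorem~3]{GK} use this bound to certify nearly optimal mechanisms. That result, too, needs only Assumption~\ref{as:reg}.

\begin{theorem}
Suppose that the hypotheses of Theorem~\ref{th:main} hold, except possibly the concavity of $s_1$ and $s_2$. Then~\eqref{eq:price} has a solution $p\in[0,2]$, and no mechanism has revenue greater than $\cR(u)$, where $u$ is given by~\eqref{eq:u}.
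\end{theorem}
\begin{proof}
In Sect.~\ref{sec:main}, concavity served only to show that $u$ is convex. The existence of $p$, and the inequality $\cR(\tilde u)\leq\cR(u)$ for all admissible $\tilde u$, were proved without it.
\end{proof}

\end{document}
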